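\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Hess}{Hess}

\title{Convexity and toric locally conformally K\"ahler manifolds with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study torus actions on K\"ahler coverings of compact lcK manifolds which are normalized by the deck group, and therefore need not descend. We show that the moment image is always convex. A compact lcK manifold with toric universal covering is thus described by a convex domain, possibly with infinitely many facets, and a discrete group. We prove the converse when the group is virtually cyclic and when the facets are compact. This Delzant theorem contains the toric Vaisman and the toric lcK Kato manifolds, and produces lcK $n$-folds with fundamental group $\Z^b$ for all $1\le b<n$. We also prove that the Lee class of every compact lcK manifold is nef.
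\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Atiyah and Guillemin--Sternberg \cite{At,GS}, a Hamiltonian torus action on a compact symplectic manifold has a convex polytope as moment image. Delzant \cite{De} showed that in the toric case this polytope determines the manifold, and that the manifold is K\"ahler.

Both results have counterparts for \emph{locally conformally symplectic (lcs)} and \emph{locally conformally K\"ahler (lcK)} manifolds. Belgun, Goertsches and Petrecca \cite{BGP} proved convexity for twisted Hamiltonian torus actions of Lee type, and Chen, Sjamaar and Yang \cite{CSY} extended this to non-abelian groups. The paper \cite{BGP} also treats the symplectic moment map on the minimal covering. That map is rarely proper, and the results there need assumptions on its zeros, and on the rank or the Lee form. Compact strict toric lcK manifolds were classified in \cite{Pi,MMP,Is1,BGP,Is2}. They all admit Vaisman metrics, and their moment images are cones.

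In all these works the torus acts on the compact manifold itself. This leaves out the non-Vaisman examples that come from toric geometry, namely the parabolic Inoue and Inoue--Hirzebruch surfaces and the toric Kato manifolds of Istrati, Otiman, Pontecorvo and Ruggiero \cite{Br,IOPR}. There the torus acts only on a K\"ahler covering, and the deck group normalizes it without commuting with it. We call this an action \emph{with monodromy}. Such an action has no twisted moment map on the compact manifold, so the local-global principle used in \cite{BGP} is not available.

In this paper we prove that convexity holds nevertheless, with no condition on the rank, the Lee form or the zeros of the moment map.

\begin{thm}\label{thm:convex}
Let $X$ be a K\"ahler presentation of a compact lcK manifold, with deck group $\Gamma$. Consider a holomorphic Hamiltonian action on $X$ of a compact torus $T$, normalized by $\Gamma$, with moment map $\mu\colon X\to\ft^*$. Then $\mu(X)$ is convex and locally polyhedral, and $\mu\colon X\to\mu(X)$ is open. The level sets over the relative interior of $\mu(X)$ are connected.
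\end{thm}

The complex structure is essential here, see Example \ref{ex:lcs}.

We then turn to the toric case, in complex dimension $n\ge2$. A \emph{toric datum} $(\Delta,\Gamma)$ consists of a convex set $\Delta\subset\ft^*$ which is locally a Delzant polytope, and of a group $\Gamma$ of homotheties acting cocompactly on the corresponding symplectic toric manifold $X_\Delta$ (Definition \ref{def:datum}). The set $\Delta$ is not closed and may have infinitely many facets. The quotient $M(\Delta,\Gamma)=X_\Delta/\Gamma$ is a compact strict lcs manifold.

\begin{thm}\label{thm:toric}
\begin{enumerate}
\item Let $M$ be a compact strict lcK manifold of complex dimension $n$. Suppose that an $n$-dimensional torus, normalized by $\pi_1(M)$, acts effectively by holomorphic isometries on the universal K\"ahler covering. Then $M\cong M(\Delta,\Gamma)$ as an lcs manifold, for a toric datum which is unique up to equivalence.
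\item Conversely, let $(\Delta,\Gamma)$ be a toric datum such that $\Gamma$ is virtually cyclic, or such that all facets of $\Delta$ are compact. Then $M(\Delta,\Gamma)$ carries a compatible lcK structure for which the torus acts holomorphically on $X_\Delta$.
\end{enumerate}
\end{thm}

It is enough in (1) that the action be holomorphic, since one can average the K\"ahler form. For virtually cyclic fundamental groups, which include those of toric Vaisman and Kato manifolds, the theorem is a complete classification. For other groups we do not determine which data with a non-compact facet occur.

Ornea and Verbitsky ask how to recognize toric lcK manifolds among toric lcs manifolds from the moment image \cite[Question 47.106]{OVbook}. For fundamental group $\Z$, and with arbitrary monodromy, convexity is the exact criterion.

\begin{corol}\label{cor:Z}
Let $M$ be a compact strict lcs manifold with $\pi_1(M)\cong\Z$, whose universal covering $X$ is symplectic toric for a torus $T$ normalized by $\pi_1(M)$. Then $X$ has a compatible complex structure invariant under $T$ and $\pi_1(M)$ if and only if the moment map embeds $X/T$ onto a convex set.
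\end{corol}

The second case of Theorem \ref{thm:toric}(2) yields new lcK manifolds.

\begin{thm}\label{thm:examples}
For all $1\le b<n$ there is a compact strict lcK manifold of complex dimension $n$ with fundamental group $\Z^b$.
\end{thm}

It is observed in \cite{OVbal} that the known compact strict lcK manifolds are, up to blow-ups, manifolds with potential, Kato manifolds or Oeljeklaus--Toma manifolds. For even $b$ our examples are not bimeromorphic to any of these. They have even first Betti number, and they exist in every dimension $n\ge3$, whereas lcK Oeljeklaus--Toma manifolds \cite{OT} have $b_1=n-1$. The underlying toric quotients are of the kind studied by Tsuchihashi and Sankaran \cite{Ts,Sa}.

In our proofs, properness is replaced by a plurisubharmonic function which keeps gradient lines away from the incomplete end of the covering. Its existence amounts to the pseudoeffectivity of $d^c\theta$, where $\theta$ is the Lee form. This was conjectured in \cite{OVbal} and proved recently by Gentili--Otiman \cite{GO} and by Pan--Sheng--You \cite{PSY}. We give a different proof, which also works on singular subvarieties and so leads to a stronger statement. No symmetry is assumed in it.

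\begin{thm}\label{thm:nef}
On every compact lcK manifold $(M,\omega,\theta)$ the form $d^c\theta$ is nef. That is, for each $\varepsilon>0$ there is $f\in C^\infty(M)$ with $d^c\theta+dd^cf\ge-\varepsilon\omega$.
\end{thm}

The paper is organized as follows. Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:pos} the proof of Theorem \ref{thm:nef}. In Section \ref{sec:convex} we prove Theorem \ref{thm:convex}. We use Atiyah's idea \cite{At} of studying one complexified orbit at a time (compare also \cite{HH}), and we compare different orbits by Kiselman's minimum principle \cite{Ki}. Section \ref{sec:toric} treats the toric case, and Section \ref{sec:examples} the examples.

\section{Preliminaries on lcK manifolds and torus actions}\label{sec:prelim}

We write $d^c=i(\bar\partial-\partial)$ and abbreviate plurisubharmonic to psh. For a closed semipositive $(1,1)$-form $\omega_0$, a function $u$ is \emph{$\omega_0$-psh} if its sum with any local potential of $\omega_0$ is psh. We then put $\omega_u=\omega_0+dd^cu$. For locally bounded $u$, products of such currents are those of Bedford--Taylor \cite{BT}. Pluripolar always means locally pluripolar.

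\subsection{Presentations}
A \emph{K\"ahler presentation} is a connected K\"ahler manifold $(X,\omega_0)$ with a free, proper and cocompact holomorphic action of a discrete group $\Gamma$, such that
\[
\gamma^*\omega_0=c(\gamma)\,\omega_0
\]
for a homomorphism $c\colon\Gamma\to\R_{>0}$. Choose a smooth function $s$ on $X$ with $s\circ\gamma=s+\log c(\gamma)$. Then $\omega=e^{-s}\omega_0$ and $\theta=-ds$ descend to $M=X/\Gamma$, where they satisfy $d\omega=\theta\wedge\omega$. Every compact connected lcK manifold arises in this way \cite[Section 2]{BGP}, and it is \emph{strict} when $c\not\equiv1$. For the sake of inductive arguments we allow $c\equiv1$ and all dimensions. We set
\[
\Theta=dd^cs=d^c\theta .
\]

Let $g_0$ and $g=e^{-s}g_0$ be the metrics of $\omega_0$ and $\omega$ on $X$. The metric $g$ is complete. Hence:
\begin{equation}\label{eq:compact}
\parbox{0.85\textwidth}{the paths which start in a given compact set, have $g_0$-length at most $C$ and stay in $\{s\ge-C\}$ all lie in one compact set.}
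\end{equation}

\subsection{Actions with monodromy}
Let a compact torus $T=\ft/2\pi\Lambda$ act holomorphically on $X$, with an invariant moment map $\mu$, so that $\iota_{\bar\xi}\omega_0=d\mu^\xi$ for $\xi\in\ft$. We say that $\Gamma$ \emph{normalizes} the action if it normalizes the image of $T$ in the automorphism group of $X$. For an effective action this gives
\begin{equation}\label{eq:mono}
\mu\circ\gamma=c(\gamma)A_\gamma\,\mu+b_\gamma,\qquad A_\gamma\in GL(\Lambda^*),\quad b_\gamma\in\ft^*.
\end{equation}

Recall the local normal form near a point $y$ with stabilizer algebra $\mathfrak h$ and isotropy weights $w_j\in\mathfrak h^*$. Up to normalization,
\begin{equation}\label{eq:normal}
\mu=\mu(y)+\eta+\tfrac12\sum_j|z_j|^2w_j,\qquad \eta\in\mathfrak h^0\text{ (the annihilator)}.
\end{equation}
So $\mu$ maps small neighborhoods of $y$ onto neighborhoods of $\mu(y)$ in $\mu(y)+C_y$, for a polyhedral cone $C_y$.

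The gradient of $\mu^\xi$ is $J\bar\xi$. Suppose that $\mu^\xi$ has a local minimum at $y$, and linearize the stabilizer of $y$ holomorphically. One sees that the flow of $-J\bar\xi$ exists near $y$ for all positive times, and converges to a submersion onto the zero set of $\bar\xi$.

\begin{lemma}\label{lem:fixed}
Assume that $\Gamma$ normalizes the action. Let $Y$ be a component of the fixed point set of a subtorus, and let $\Gamma_Y$ be its stabilizer in $\Gamma$. Then $(Y,\omega_0|_Y,\Gamma_Y)$ is a K\"ahler presentation, and $\Gamma_Y$ normalizes the action of $T$ on $Y$.
\end{lemma}

\begin{proof}
Only cocompactness needs an argument. The components of the fixed point sets of subtori form a locally finite, $\Gamma$-invariant family. Let $K$ be compact with $\Gamma K=X$. Only finitely many distinct translates $\gamma_i^{-1}Y$ meet $K$, and $Y=\Gamma_Y\cdot\bigcup_i(Y\cap\gamma_iK)$.
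\end{proof}

\section{Positivity of the Lee class}\label{sec:pos}

A closed real $(1,1)$-form $\alpha$ is \emph{pseudoeffective} if $\alpha+dd^cv\ge0$ for some $L^1$ function $v$. By Lamari's lemma \cite[Lemme 3.3]{La}, on a compact $d$-fold this holds if and only if $\int\alpha\wedge\beta^{d-1}\ge0$ for all Gauduchon metrics $\beta$. The case $Y=M$ of the next proposition is due to \cite{GO,PSY}.

\begin{prop}\label{prop:psef}
Let $M$ be a compact lcK manifold, $Y$ a compact connected complex manifold of dimension $d\ge1$, and $f\colon Y\to M$ a holomorphic map which is an immersion at some point. Then $f^*\Theta$ is pseudoeffective.
\end{prop}

\begin{proof}
We omit $f^*$. Thus $\omega$ is semipositive on $Y$, with $\int_Y\omega^d>0$ and $\Theta\ge-C\omega$. If $\theta$ is exact on $Y$, or if $d=1$, then $\Theta$ is $dd^c$-exact. We exclude these cases.

Let $\hat Y$ be the minimal covering on which $\theta$ is exact, and $\Z^r$ its deck group. On $\hat Y$ we have the function $s$ and the closed form $\omega_0=e^s\omega$. Choose closed $1$-forms on $Y$ which complete $\theta$ to a basis of $\mathrm{Hom}(\Z^r,\R)$, and let $y=(y_1,\dots,y_{r-1})$ be their primitives. The map $(s,y)\colon\hat Y\to\R^r$ is equivariant for an embedding of $\Z^r$ as a lattice, so it is proper. We call \emph{cells} the translates of a fixed relatively compact fundamental domain.

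\emph{Step 1: an envelope.} Suppose that $\Theta$ is not pseudoeffective. Then $\int\Theta\wedge\beta^{d-1}<0$ for some Gauduchon metric $\beta$. Solving a linear equation, we find $v\in C^\infty(Y)$ such that $dd^c(s+v)\wedge\beta^{d-1}$ is a negative multiple of $\beta^d$. For a small $t\in(0,1)$, the function $h=e^{t(s+v)}$ then satisfies $dd^ch\wedge\beta^{d-1}\le-\kappa h\beta^d$ with $\kappa>0$. Since $\omega_0\le Ce^s\beta$, there is $s_0$ with
\begin{equation}\label{eq:neg}
(\omega_0+dd^ch)\wedge\beta^{d-1}<0\qquad\text{on }W=\{s<s_0\}.
\end{equation}

Let $\varphi$ be the largest $\omega_0$-psh function on $W$ below $h$. We have $dd^ce^s\ge e^s\Theta\ge-C\omega_0$. So $\delta e^s$ is a competitor for small $\delta>0$, and
\[
\delta e^s\le\varphi\le h .
\]
By \eqref{eq:neg}, through each point of $W$ there is a small holomorphic disc on which $\varphi-h$ is strictly subharmonic. Hence $\varphi<h$ everywhere. By balayage \cite{BT}, $\omega_\varphi^d=0$ on $W$.

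\emph{Step 2: comparison of masses.} Put $\varepsilon=\frac12\delta e^{s_0-2}$ and $\varphi'=\max(\varphi,\varepsilon)$. Then $\varphi'=\varphi$ on $\{s\ge s_0-2\}$, and $\varphi'=\varepsilon$ on $\{s<s_1\}$ for some $s_1$.

Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\eta\colon\R^{r-1}\to[0,1]$ be smooth, compactly supported and equal to $1$ on the unit ball. For large $R$ and $L$ set $\chi=\zeta(s+R)\,\eta(y/L)$, where the second factor is $1$ if $r=1$. With $S=\sum_{j<d}\omega_{\varphi'}^j\wedge\omega_\varphi^{d-1-j}$ we have
\begin{equation}\label{eq:stokes}
\int_W\chi\,\omega_{\varphi'}^d=\int_W\chi\,(\omega_{\varphi'}^d-\omega_\varphi^d)=\int_W(\varphi'-\varphi)\,dd^c\chi\wedge S ,
\end{equation}
because $\chi\cdot(\varphi'-\varphi)$ has compact support in $W$.

For a fixed large $\ell$, the set $\{s_1-\ell<s<s_1,\ |y|<L\}$ contains at least $\kappa L^{r-1}$ cells, and there $\omega_{\varphi'}=\omega_0$. So the left side of \eqref{eq:stokes} is at least $\kappa'L^{r-1}$, with $\kappa'>0$ independent of large $R$ and $L$.

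On the right side, the terms in which $\eta(y/L)$ is differentiated are $O(1/L)$ and meet at most $C_RL^{r-1}$ cells. By the Chern--Levine--Nirenberg inequality they contribute at most $C_R'L^{r-2}$.

The remaining term is supported in $\{-R\le s\le1-R\}$, on at most $CL^{r-1}$ cells. Near these cells $\varphi'$ is constant, while $\varphi$ and suitable local potentials of $\omega_0$ are $O(e^{-tR})$. By the same inequality, $S$ has mass at most $Ce^{-t(d-1)R}$ on each of them. Altogether
\[
\kappa'\le Ce^{-t(d-1)R}+C_R'/L .
\]
As $d\ge2$, this is false if we take first $R$ and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
By Proposition \ref{prop:psef}, $\Theta$ is pseudoeffective on a resolution of every irreducible analytic subset of $M$. By a criterion of P\u{a}un (\cite{Pa}, see also \cite[Prop.~3.3]{DP}), this implies that $\Theta$ is nef. We recall the argument.

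Fix $\varepsilon>0$. We show, by induction on the dimension of an analytic subset $Z\subset M$, that some $f\in C^\infty(M)$ satisfies
\begin{equation}\label{eq:paun}
\Theta+dd^cf>-\varepsilon\omega
\end{equation}
at all points of $Z$, and hence near $Z$. The case $Z=M$ is the theorem, and finite sets are trivial.

Resolve the components of $Z$ of top dimension by blow-ups. Apply Demailly's regularization with analytic singularities \cite{Dem} to a positive current in the class of $\Theta$ on the resolution. The loss of positivity is an arbitrarily small multiple of a Hermitian metric there. That metric is dominated by a multiple of $\omega+dd^c\phi$, where $\phi$ has logarithmic poles over the singular locus, so we absorb the loss by adding a small multiple of $\phi$.

We obtain an analytic set $Z'\subset Z$ of smaller dimension, containing the singular points and the other components, and a smooth function $w$ on $Z\setminus Z'$. This function satisfies \eqref{eq:paun} along $Z\setminus Z'$, and can be taken to tend to $-\infty$ at $Z'$.

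Let $f'$ satisfy \eqref{eq:paun} near $Z'$. For large $A$, a regularized maximum of $w$ and $f'-A$ equals $f'-A$ near $Z'$ and satisfies \eqref{eq:paun} along $Z\setminus Z'$. Extend it smoothly to $M$, by $f'-A$ near $Z'$. Finally add a large multiple of $\sum_j\sigma_j|F_j|^2$, where $\sigma_j$ is a partition of unity and $F_j$ is a tuple of local generators of the ideal of $Z$. On $Z$, the $dd^c$ of this function is semipositive, and at smooth points its kernel is the tangent space of $Z$. So \eqref{eq:paun} now holds in all directions.
\end{proof}

\begin{corol}\label{cor:psi}
In the situation of Theorem \ref{thm:convex}, there is a $T$-invariant psh function $\psi\not\equiv-\infty$ on $X$ with $\psi\le s$.
\end{corol}

\begin{proof}
Proposition \ref{prop:psef} gives a function $v$ on $M$, bounded above, such that $s+v$ is psh. Since $\Gamma$ normalizes the action, the continuous function $\max_{t\in T}s\circ t-s$ is $\Gamma$-invariant, hence bounded. Average $s+v$ over $T$ and subtract a constant.
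\end{proof}

\section{Convexity of the moment map}\label{sec:convex}

We work in the situation of Theorem \ref{thm:convex} and fix $\psi$ as in Corollary \ref{cor:psi}. A point $x$ is called \emph{good} if $\psi(x)>-\infty$. The other points form a pluripolar set.

The commuting vector fields $J\bar\xi$ need not be complete. Let $D_x\subset\ft$ be the set of those $\xi$ for which the flow of $J\bar\xi$ through $x$ exists up to time $1$, and write $\xi\cdot x$ for its endpoint. The set of pairs $(x,\xi)$ with $\xi\in D_x$ is open, and $D_x$ is star-shaped. The function
\[
\phi_x(\xi)=\int_0^1\mu^\xi(t\xi\cdot x)\,dt
\]
satisfies
\[
\phi_x(0)=0,\qquad d\phi_x(\xi)=\mu(\xi\cdot x),\qquad \Hess\phi_x(\xi)(\eta,\eta)=|J\bar\eta|_{g_0}^2(\xi\cdot x).
\]
By the Cauchy--Schwarz inequality, the image of a segment $[\xi,\xi']\subset D_x$ has $g_0$-length at most
\begin{equation}\label{eq:length}
\big\langle\mu(\xi'\cdot x)-\mu(\xi\cdot x),\ \xi'-\xi\big\rangle^{1/2}.
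\end{equation}
The map $m(x,\xi+i\eta)=\exp(-\eta)(\xi\cdot x)$ is holomorphic. For $a\in\ft^*$ we define the upper semicontinuous function
\[
\rho^a(x)=\inf_{\xi\in D_x}\big(\phi_x(\xi)-\langle a,\xi\rangle\big)\in[-\infty,0],
\]
and we let $P_x$ be the convex set $\{a\mid\rho^a(x)>-\infty\}$. We denote relative interiors by $\ri$.

\begin{lemma}\label{lem:orbit}
Let $x$ be good. Then $D_x$ is convex. For $\xi\in D_x$, the point $\xi\cdot x$ is good and $D_{\xi\cdot x}=D_x-\xi$. Along any segment from a point of $D_x$ to a point of $\partial D_x$, the derivative of $\phi_x$ tends to $+\infty$. Moreover,
\[
\ri P_x\subset\mu(D_x\cdot x)\subset P_x .
\]
\end{lemma}

\begin{proof}
The function $\psi\circ m(x,\cdot)$ is psh on the tube over $D_x$, independent of the imaginary part, and finite at $0$. So $\xi\mapsto\psi(\xi\cdot x)$ is finite and locally convex. Taking a subgradient at $0$, we get
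\begin{equation}\label{eq:below}
s(\xi\cdot x)\ge\psi(\xi\cdot x)\ge\psi(x)-C|\xi|\qquad\text{for }\xi\in D_x .
\end{equation}

Let $\xi_0,\xi_1\in D_x$, and let $Q_\tau$ be the triangle with vertices $0,\tau\xi_0,\tau\xi_1$. Let $\tau_0$ be the supremum of the $\tau\le1$ with $Q_\tau\subset D_x$. For $\tau<\tau_0$, the images of the edges $[\tau\xi_0,\tau\xi_1]$ start on a fixed compact arc. They have bounded length by \eqref{eq:length}, and $s$ is bounded below on them by \eqref{eq:below}. By \eqref{eq:compact} they lie in a compact set. Hence the flow lines extend and $Q_{\tau_0}\subset D_x$. As $D_x$ is open, $\tau_0=1$. Thus $D_x$ is convex. It follows that $D_x-\xi\subset D_{\xi\cdot x}$, and equality holds by symmetry.

If $\xi\in\partial D_x$, the path $t\xi\cdot x$, $0\le t<1$, leaves every compact set. By \eqref{eq:below} and \eqref{eq:compact} it has infinite length. So $\mu^\xi(t\xi\cdot x)\to+\infty$ by \eqref{eq:length}. The same holds with any other base point in $D_x$.

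The closure of the convex function $\phi_x$ is therefore essentially smooth. The range of its differential thus lies between the domain $P_x$ of the conjugate function and the relative interior of that domain \cite[Cor.~26.4.1]{Ro}.
\end{proof}

\begin{lemma}\label{lem:generic}
If $a\in\mu(X)$, then $\rho^a>-\infty$ outside a pluripolar set.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $F_\varepsilon(x,\xi)=\phi_x(\xi)-\langle a,\xi\rangle+\varepsilon|\xi|^2$. Let $G_\varepsilon$ be the set of $x$ for which $F_\varepsilon(x,\cdot)$ has a critical point in $D_x$. Such critical points are non-degenerate local minima. So they persist when $x$ varies, and $G_\varepsilon$ is open.

By Lemma \ref{lem:orbit}, for good $x$ there is exactly one critical point, and it is the global minimum. Good points are dense, so the critical point is unique for all $x\in G_\varepsilon$. The critical value is a smooth function $\rho_\varepsilon\le0$ on $G_\varepsilon$.

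Set $\Phi(x,\xi+i\eta)=\phi_x(\xi)$. Then
\[
m^*\omega_0=\omega_0+dd^c\Phi .
\]
Indeed, the two sides agree on the slices where $\xi+i\eta$ is constant, because $\mathcal L_{J\bar\xi}\,\omega_0=dd^c\mu^\xi$. Both are of type $(1,1)$, and both have contraction $-d(\mu^{\eta_0}\circ m)$ with the imaginary direction $i\eta_0$.

Hence the sum of $F_\varepsilon$ and a local potential of $\omega_0$ is psh in $(x,\xi+i\eta)$ and independent of $\eta$. We apply Kiselman's minimum principle \cite{Ki} on a small product neighborhood of the critical point. It shows that $\rho_\varepsilon$ is $\omega_0$-psh on $G_\varepsilon$. The complement of $G_\varepsilon$ is closed and pluripolar, so $\rho_\varepsilon$ extends to an $\omega_0$-psh function on $X$.

These functions decrease as $\varepsilon\downarrow0$, and at good points their limit is $\rho^a$. If $\mu(x_0)=a$, then $0$ is a critical point of $F_\varepsilon(x_0,\cdot)$, so $\rho_\varepsilon(x_0)=0$ for all $\varepsilon$. The limit is thus an $\omega_0$-psh function which is not identically $-\infty$.
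\end{proof}

Write $\Delta=\mu(X)$, and apply Lemma \ref{lem:generic} to a countable dense subset of $\Delta$. Together with Lemma \ref{lem:orbit}, this shows that
\begin{equation}\label{eq:closure}
\overline\Delta=\overline{P_x}=\overline{\mu(D_x\cdot x)}\qquad\text{for almost all }x .
\end{equation}
In particular $\overline\Delta$ is convex and $\ri\overline\Delta\subset\Delta$. It remains to deal with the boundary.

\begin{lemma}\label{lem:min}
Every local minimum of $\mu^\xi$ is a global minimum.
\end{lemma}

\begin{proof}
Let $y$ be a local minimum, and choose a good point $x$ near $y$ which satisfies \eqref{eq:closure}. The points $x_t=(-t\xi)\cdot x$ are defined for all $t>0$. They converge to a point where $\mu^\xi=\mu^\xi(y)$. For $\eta\in D_x$, the convexity of $\phi_x$ gives
\[
\langle\mu(\eta\cdot x)-\mu(x_t),\ \eta+t\xi\rangle\ge0 .
\]
Divide by $t$ and let $t\to\infty$. We get $\mu^\xi(\eta\cdot x)\ge\mu^\xi(y)$, and we conclude by \eqref{eq:closure}.
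\end{proof}

\begin{lemma}\label{lem:segment}
Let $a\in\Delta$, and let $b\in\ft^*$ be such that $\rho^b>-\infty$ almost everywhere. Then $[a,b)\subset\Delta$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$. By \eqref{eq:closure}, $b\in\overline\Delta$. If the open segment $(a,b)$ lies in $\ri\overline\Delta$, we are done. Otherwise there is $\xi\in\ft$, non-constant on $\overline\Delta$, whose minimum $m_0$ on $\overline\Delta$ is attained at both $a$ and $b$. Let $Y$ be a component of $\{\mu^\xi=m_0\}$ with $a\in\mu(Y)$. By Lemma \ref{lem:fixed}, it is a K\"ahler presentation of smaller dimension.

For $x$ near $Y$, the points $x_t=(-t\xi)\cdot x$ converge to a point $\pi(x)\in Y$, and $\pi$ is a submersion onto $Y$. If $x$ is good, Lemma \ref{lem:orbit} gives
\[
\rho^b(x_t)=\rho^b(x)-\phi_x(-t\xi)-tm_0=\rho^b(x)+\int_0^t\big(\mu^\xi(x_\tau)-m_0\big)d\tau\ \ge\ \rho^b(x).
\]
By upper semicontinuity, $\rho^b(\pi(x))\ge\rho^b(x)$. So $\rho^b>-\infty$ almost everywhere on $Y$. The flows preserve $Y$, so $\rho^b|_Y$ is the function attached to the presentation $Y$. By induction, $[a,b)\subset\mu(Y)$.
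\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Convexity follows from Lemmas \ref{lem:generic} and \ref{lem:segment}.

If $\xi$ is non-negative on the cone $C_y$, then $\mu^\xi$ has a local minimum at $y$. By Lemma \ref{lem:min}, $\Delta\subset\mu(y)+C_y$ for all $y$. The local normal form now shows that $\Delta$ is locally polyhedral and that $\mu$ is open onto $\Delta$.

For the level sets we may assume that the action is effective. Let $a$ be an interior point of $\Delta$, and let $X'$ be the set of points with finite stabilizer. Its complement is a proper analytic subset. Put
\[
S=\{x\in X'\mid \mu(\xi\cdot x)=a\text{ for some }\xi\in D_x\}.
\]
As in the proof of Lemma \ref{lem:generic}, $S$ is open, and the solution $\xi=\xi(x)$ is unique and continuous on $S$.

Choose finitely many points of $\Delta$ whose convex hull contains $a$ in its interior. Lemmas \ref{lem:generic} and \ref{lem:orbit}, applied to these points, show that $X\setminus S$ is pluripolar. A closed pluripolar set does not disconnect $X$, so $S$ is connected. Its image under $x\mapsto\xi(x)\cdot x$ is $\mu^{-1}(a)\cap X'$, which is therefore connected.

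At a point $y\in\mu^{-1}(a)$ we have $C_y=\ft^*$. Hence the weights in \eqref{eq:normal} satisfy a linear relation with strictly positive coefficients. This gives points of $\mu^{-1}(a)$ arbitrarily close to $y$ with all $z_j\ne0$, and such points lie in $X'$. So $\mu^{-1}(a)\cap X'$ is dense in $\mu^{-1}(a)$.
\end{proof}

\section{Toric lcK manifolds}\label{sec:toric}

From now on $\dim T=n\ge2$. A \emph{Delzant domain} is a convex set $\Delta\subset\ft^*$ which, near each of its points $p$, coincides with $\{\ell_1\ge0,\dots,\ell_k\ge0\}$. Here $k\ge0$, and the $\ell_j$ are affine functions vanishing at $p$ whose linear parts belong to a common basis of $\Lambda$. The sets $\Delta\cap\{\ell_j=0\}$ are the \emph{facets}, and the linear parts are their \emph{normals}. We write $\partial\Delta$ for the union of the facets and $\Delta^\circ$ for its complement in $\Delta$.

Let $X_\Delta$ be the symplectic toric manifold obtained from $\Delta\times T\subset T^*T$ by collapsing, over each point, the subtorus spanned by the normals there \cite{KL}. Its fundamental group is the quotient of $\Lambda$ by the subgroup generated by all normals.

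Let $\mathcal G$ be the group of transformations of $\ft^*\times T$ of the form
\begin{equation}\label{eq:G}
\gamma(\alpha,t)=\big(cA\alpha+b,\ \tau\cdot A^{-\top}(t)\big),
\end{equation}
with $c>0$, $A\in GL(\Lambda^*)$, $b\in\ft^*$ and $\tau\in T$. If $\gamma$ preserves $\Delta\times T$, it acts on $X_\Delta$ and multiplies the symplectic form by $c=c(\gamma)$.

\begin{defi}\label{def:datum}
A \emph{toric datum} is a pair $(\Delta,\Gamma)$ of the following kind. The set $\Delta$ is a Delzant domain whose normals generate $\Lambda$. The subgroup $\Gamma\subset\mathcal G$ preserves $\Delta\times T$, acts freely, properly and cocompactly on $X_\Delta$, and has $c\not\equiv1$. Two data are \emph{equivalent} if an element of $\mathcal G$ carries one to the other.
\end{defi}

For such a datum, $\overline\Delta$ contains no line, and $\Gamma$ acts properly and cocompactly on $\Delta$.

\subsection{The datum of a toric lcK manifold}

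\begin{proof}[Proof of Theorem \ref{thm:toric}(1)]
The universal covering $X$ is simply connected, so the action is Hamiltonian. Let $X^\circ$ be the connected, dense open set where it is free. For $x\in X^\circ$, the set $O_x=T\cdot(D_x\cdot x)$ is open in $X^\circ$, so it contains a good point. Thus $\psi\circ m(x,\cdot)\not\equiv-\infty$, which forces $x$ itself to be good. By Lemma \ref{lem:orbit} the sets $O_x$ form a partition of $X^\circ$. Hence $X^\circ=O_x$ for any $x\in X^\circ$. As $\phi_x$ is strictly convex on the convex set $D_x$, the map $\mu$ separates the orbits in $X^\circ$.

Suppose that two distinct orbits in $X$ have the same image. They have disjoint invariant neighborhoods, and by Theorem \ref{thm:convex} the images of these share an open subset of $\ft^*$. Since $\mu(X\setminus X^\circ)$ has measure zero, this contradicts the previous paragraph. So $\mu$ induces a homeomorphism from $X/T$ onto $\Delta=\mu(X)$. By Theorem \ref{thm:convex} and \eqref{eq:normal}, $\Delta$ is a Delzant domain.

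The formula $\sigma(\mu(\xi\cdot x))=\xi\cdot x$ defines a Lagrangian section $\sigma$ over $\Delta^\circ$. It gives an equivariant symplectomorphism $\Delta^\circ\times T\to X^\circ$, $(\alpha,t)\mapsto t\,\sigma(\alpha)$.

Near any orbit, choose equivariant holomorphic coordinates in $\C^k\times(\C^*)^{n-k}$. The section is an integral manifold of the distribution $J\ft$, so it lies in a level set of the arguments of the $z_j$. For $j\le k$, the function $\ell_j\circ\mu$ is $|z_j|^2$ times a positive smooth function. Therefore our map extends to a symplectomorphism $X_\Delta\to X$. As $X$ is simply connected, the normals generate $\Lambda$.

A deck transformation is holomorphic and normalizes $T$, so it preserves $J\ft$. It thus maps the leaf $\sigma(\Delta^\circ)$ to a translate of this leaf by an element of $T$. Together with \eqref{eq:mono}, this says that it has the form \eqref{eq:G}.

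The choices involved are the scale of $\omega_0$, an additive constant in $\mu$, the leaf, and the identification of the torus with $T$. Changing them replaces the datum by an equivalent one.
\end{proof}

The proof also describes the complex structure: $X^\circ$ is the logarithmically convex Reinhardt domain $D_x+i\ft/2\pi\Lambda$, and $\Gamma$ acts on it by monomial maps.

\subsection{Construction of the lcK structure}
Fix a toric datum. By a \emph{homogeneous Hessian} we mean a symmetric $2$-tensor $H$ on $\Delta$, smooth up to $\partial\Delta$, which is locally the Hessian of a function and satisfies $\gamma^*H=c(\gamma)H$ for all $\gamma\in\Gamma$.

\begin{prop}\label{prop:hessian}
If there is a positive definite homogeneous Hessian, then $X_\Delta$ has a compatible complex structure which is invariant under $T$ and $\Gamma$.
\end{prop}

\begin{proof}
We use the following local fact from the theory of Guillemin and Abreu \cite{Gu,Ab}. Suppose that near each $p\in\Delta$ a tensor $G$ has the form
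\[
G=\Hess\Big(\tfrac12\sum_{\ell_j(p)=0}\ell_j\log\ell_j\Big)+H',
\]
where $H'$ is a positive definite Hessian, smooth up to the boundary. Then $G\oplus G^{-1}$ on $\Delta^\circ\times T$ extends to a compatible $T$-invariant K\"ahler metric on $X_\Delta$.

Choose finitely many points $p\in\Delta$ and smooth functions $\beta_p$, compactly supported in the neighborhoods of $p$ from the definition of a Delzant domain, such that $\sum_{\gamma,p}\beta_p\circ\gamma=1$. Put
\[
u=\sum_{\gamma,p}c(\gamma)^{-1}\Big(\tfrac12\beta_p\sum_{\ell_j(p)=0}\ell_j\log\ell_j\Big)\circ\gamma .
\]
Then $u\circ\gamma=c(\gamma)u$. If $\ell$ defines a facet and $c=c(\gamma)$, then $\ell\circ\gamma=c\,\ell'$, where $\ell'$ defines another facet. Hence
\[
c^{-1}(\ell\log\ell)\circ\gamma=\ell'\log\ell'+(\log c)\,\ell' .
\]
So near every point, $u$ differs from $\frac12\sum\ell_j\log\ell_j$ by a smooth function.

Let $H>0$ be a homogeneous Hessian. By cocompactness, $G=\Hess u+KH$ has the required form everywhere when $K$ is large. From $\gamma^*G=c(\gamma)G$ and \eqref{eq:G} we see that $\gamma$ multiplies $G\oplus G^{-1}$ by $c(\gamma)$. It does the same to the symplectic form, so it is holomorphic.
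\end{proof}

We say that $p\in\Delta$ \emph{lies in a compact slab} if there are an affine function $\ell$ with $\ell(p)=0$ and $\delta>0$ such that $\Delta\cap\{|\ell|\le\delta\}$ is compact.

\begin{lemma}\label{lem:slab}
If $p$ lies in a compact slab, there is a homogeneous Hessian $H\ge0$ which is positive definite at $p$.
\end{lemma}

\begin{proof}
Let $\ell'$ be affine, with $\ell'(p)=0$ and $|\ell'-\ell|\le\delta/4$ on the slab. The convex set $\Delta\cap\{|\ell'|\le\delta/2\}$ contains $p$ and does not meet $\{|\ell|=\delta\}$. So it lies in the slab and is compact.

Choose such functions $\ell'_1,\dots,\ell'_n$ with independent differentials. Let $\beta\ge0$ be smooth and supported in $[-\delta/2,\delta/2]$, with $\beta(0)>0$. The tensor $H_0=\sum_j\beta(\ell'_j)\,d\ell'_j\otimes d\ell'_j$ is a Hessian with compact support in $\Delta$. Take the locally finite sum $H=\sum_\gamma c(\gamma)^{-1}\gamma^*H_0$.
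\end{proof}

\begin{lemma}\label{lem:cyclic}
If $\Gamma$ is virtually cyclic, every point of $\Delta$ lies in a compact slab.
\end{lemma}

\begin{proof}
An element $\gamma$ with $c(\gamma)>1$ generates a subgroup of finite index. Let $K\subset\Delta$ be a compact set which contains a ball $B$ and satisfies $\bigcup_j\gamma^jK=\Delta$. The sets
\[
\Delta_-=\bigcup_{j\le0}\gamma^jK,\qquad\Delta_+=\bigcup_{j\ge0}\gamma^jK
\]
are closed in $\Delta$, and their intersection $K'$ is compact. Since $\gamma$ multiplies volumes by $c(\gamma)^n$, the set $\Delta_-$ has finite volume.

We claim that $\Delta_-$ is bounded. Let $q\in\Delta_-$ with $|q|$ large, and shrink the convex hull of $B\cup\{q\}$ by the factor $\frac12$ towards $q$. The result is a connected subset of $\Delta$ which contains $q$ and misses $K'$. So it lies in $\Delta_-$. Its volume is at least a constant times $|q|$, which proves the claim.

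The affine maps $\gamma^{-j}$, $j\ge0$, are therefore uniformly bounded on $B$, hence uniformly Lipschitz. Since $\Delta$ is locally closed, all points of $\overline\Delta$ within some fixed distance of $K$ belong to $\Delta$. By the Lipschitz bound, the same is true for $\gamma^jK$, with a distance independent of $j\ge0$. It follows that $\Delta_+$ is closed in $\ft^*$.

As $\overline\Delta$ contains no line, some linear function $\ell$ is proper and bounded below on it. For $p\in\Delta$, the points $\gamma^jp$ eventually lie in $\Delta_+$ and leave every compact set, so $\ell(\gamma^jp)\to+\infty$. For large $j$, the slab $\Delta\cap\{|\ell-\ell(\gamma^jp)|\le1\}$ misses $\Delta_-$, and is thus compact. Its image under $\gamma^{-j}$ is a compact slab around $p$.
\end{proof}

When the facets are compact, Lemma \ref{lem:slab} will take care of the boundary. In the interior we use a classical function of convex geometry, the volume of the polar set:
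\[
k(\alpha)=\mathrm{vol}\,\{\xi\in\ft\mid\langle\alpha'-\alpha,\xi\rangle\ge-1\text{ for all }\alpha'\in\Delta\}^{-1/n},\qquad\alpha\in\Delta^\circ .
\]

\begin{lemma}\label{lem:k}
The function $k$ is smooth, satisfies $k\circ\gamma=c(\gamma)k$, and extends continuously by $0$ to $\partial\Delta$. If $\overline\Delta$ is not a cone, then $\Hess k<0$ on $\Delta^\circ$.
\end{lemma}

\begin{proof}
Equivariance follows from $|\det A|=1$. Since $\overline\Delta$ contains no line, the polar set contains a fixed ball when $\alpha$ stays bounded. It also contains a point which tends to infinity as $\alpha$ approaches a facet. So $k\to0$ there.

Let $S$ be the set of unit vectors $\xi$ which are bounded below on $\Delta$, and put $\ell_\xi(\alpha)=\langle\alpha,\xi\rangle-\inf_\Delta\xi$. In polar coordinates,
\[
k^{-n}=\frac1n\int_S\ell_\xi^{-n}\,d\xi .
\]
Hence $k$ is smooth. Differentiating twice in a direction $w\in\ft^*$ gives
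\[
\Hess k(\alpha)(w,w)=-(n+1)\,k(\alpha)\,\mathrm{Var}\big(\langle w,\xi\rangle/\ell_\xi(\alpha)\big).
\]
The variance refers to the probability measure on $S$ proportional to $\ell_\xi(\alpha)^{-n}d\xi$.

Suppose that it vanishes for some $w\ne0$. Then $\langle w,\xi\rangle=t\,\ell_\xi(\alpha)$ on the interior of $S$, for a constant $t\ne0$. This means that $\inf_\Delta\xi=\langle\alpha-w/t,\xi\rangle$ there. So $\overline\Delta$ is a cone with vertex $\alpha-w/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}(2)]
By Proposition \ref{prop:hessian} it suffices to find a positive definite homogeneous Hessian. If $\Gamma$ is virtually cyclic, add finitely many of those given by Lemmas \ref{lem:cyclic} and \ref{lem:slab}.

Assume now that the facets are compact. Let $F=\Delta\cap\{\ell=0\}$ be a facet and $N$ a compact neighborhood of $F$ in $\Delta$. For small $\delta$, the convex set $\Delta\cap\{\ell\le\delta\}$ misses the frontier of $N$, so it is compact. Thus all points of $\partial\Delta$ lie in compact slabs. By Lemma \ref{lem:slab} and cocompactness, there is a homogeneous Hessian $H_1\ge0$ which is positive definite near $\partial\Delta$.

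The set $F$ is open and closed in $\overline\Delta\cap\{\ell=0\}$, hence equal to it. So $\overline\Delta$ has a bounded face of positive dimension and is not a cone. By Lemma \ref{lem:k}, $\Hess k<0$.

The function $k$ is not smooth along $\partial\Delta$, so we move it inwards. Choose a $\Gamma$-invariant smooth vector field $V$ on $\Delta$ which points strictly inwards along every facet, and put
\[
k_\varepsilon(\alpha)=k\big(\alpha+\varepsilon V(\alpha)\big).
\]
For small $\varepsilon>0$ this function is smooth on $\Delta$, and $k_\varepsilon\circ\gamma=c(\gamma)k_\varepsilon$.

Let $K\subset\Delta$ be compact with $\Gamma K=\Delta$. For $\alpha\in K$, the point $\alpha+\varepsilon V(\alpha)$ has distance at least $\kappa\varepsilon$ from the complement of $\Delta$. Since $k$ is concave and uniformly continuous near $K$, we get $\varepsilon\,|dk(\alpha+\varepsilon V(\alpha))|\to0$ uniformly on $K$. By the chain rule and concavity,
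\[
\Hess k_\varepsilon\le C\varepsilon\,|dk(\alpha+\varepsilon V(\alpha))|\cdot\mathrm{Id}=o(1)\qquad\text{on }K .
\]
On compact subsets of $\Delta^\circ$ we have $\Hess k_\varepsilon\to\Hess k<0$. Therefore $H_1-\Hess k_\varepsilon$ is positive definite on $K$ for small $\varepsilon$, and hence on all of $\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
The condition is necessary by the proof of Theorem \ref{thm:toric}(1).

Suppose that it holds. Then $\Delta=\mu(X)$ is a Delzant domain, and it is contractible. By \cite[Theorem 1.3]{KL} we may identify $X$ with $X_\Delta$. Let $\gamma$ generate $\pi_1(M)$. Let $\gamma_0\in\mathcal G$ be the element with $\tau=1$ and with the same $c$, $A$ and $b$ as $\gamma$ has in \eqref{eq:mono}.

The map $\gamma_0^{-1}\gamma$ is an equivariant symplectomorphism which preserves $\mu$. As $\Delta$ is contractible, it is the time-one flow $\Phi_f$ of $f\circ\mu$ for some $f\in C^\infty(\Delta)$, see \cite{HS,KL}. For $h\in C^\infty(\Delta)$ one has
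\[
\Phi_h\,\gamma\,\Phi_h^{-1}=\gamma_0\,\Phi_{f+Uh-h},\qquad Uh=c(\gamma)^{-1}h\circ\gamma_0 .
\]

The group $\Z$ acts properly and cocompactly on $\Delta$. So we can write $f=f_++f_-$ in such a way that, near any point, $U^jf_+$ and $U^{-j}f_-$ vanish for large $j$. The function
\[
h=\sum_{j\ge0}U^jf_+-\sum_{j\ge1}U^{-j}f_-
\]
solves $h-Uh=f$. Hence $\gamma$ is conjugate to $\gamma_0$ by a $T$-equivariant symplectomorphism, and Theorem \ref{thm:toric}(2) applies to $(\Delta,\langle\gamma_0\rangle)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:lcs}
Theorem \ref{thm:convex} fails for lcs manifolds, even without monodromy. Istrati's toric lcs structure on $(S^1)^4$ has symplectic moment image $\R^2\setminus\{0\}$, see \cite{Is1} and \cite[Section 7]{BGP}.
\end{example}

\begin{example}
Let $\Delta$ be a good cone without its apex, whose normals generate $\Lambda$, and let $\Gamma$ be generated by a dilation. We recover lcK structures on the manifolds classified in \cite{Is2}. In the data of the parabolic Inoue and Inoue--Hirzebruch surfaces, $\Delta$ has infinitely many facets, corresponding to the infinite chains of rational curves in the covering.
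\end{example}

We conclude with data whose group is not virtually cyclic when $b\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
\emph{Step 1: a convex set with a cocompact action.} Let $\mathbb K$ be a totally real number field of degree $b+1$, with ring of integers $\mathcal O$. Let $U\cong\Z^b$ be its group of totally positive units, and write $u_0,\dots,u_b$ for the real conjugates of $u\in U$. Using the real embeddings, put
\[
\Lambda^*=\mathcal O\oplus\Z^{n-b-1}\subset\R^{b+1}\oplus\R^{n-b-1}=\ft^*,
\]
with coordinates $(z_0,x_1,\dots,x_b,z_1,\dots,z_{n-b-1})$.

Fix $t>1$. Let $u$ act by $c(u)A_u$, where
\[
c(u)=u_0^{-t},\qquad A_u=\mathrm{diag}(u_0,\dots,u_b,1,\dots,1)\in GL(\Lambda^*).
\]
It translates the vector $(\log x_i)_i$ by $(\log u_i+t\sum_{j=1}^b\log u_j)_i$. By Dirichlet's unit theorem these translations form a lattice in $\R^b$.

The product $P=x_1\cdots x_b$ is multiplied by $u_0^{-tb-1}$. So $z_j$ transforms like $P^{q_j}$, where
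\[
q_0=\frac{t-1}{tb+1},\qquad q_j=\frac t{tb+1}\quad(j\ge1).
\]
Since $0<bq_j<1$, the functions $P^{q_j}$ are strictly concave on the positive orthant. Hence
\[
W=\{x_i>0\text{ for all }i,\quad|z_j|\le P^{q_j}\text{ for all }j\}
\]
is convex, and $U$ acts on it freely, properly and cocompactly.

\emph{Step 2: a rational polyhedral subset.} Consider a point of $W$ where $\pm z_j=P^{q_j}$ for some $j$. Subtract $\pm z_j$ from the tangent affine function of $P^{q_j}$ at that point. The result is an affine function $\ell\ge0$ on $W$. By strict concavity, the cap $W\cap\{\ell\le\delta\}$ is compact and disjoint from $\{z=0\}$ for small $\delta$. As in Lemma \ref{lem:slab}, we can perturb it to such a cap with a rational normal, still containing the point in its interior relative to $W$.

The interiors of finitely many of these caps and of their translates cover all the points under consideration. Remove these interiors from $W$. What remains is a $U$-invariant convex set with non-empty interior. It is locally a rational polyhedron, its facets are compact, and $U$ acts cocompactly on it.

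\emph{Step 3: resolution.} Replace $U$ by a subgroup of finite index, so that no face is disjoint from neither of two sets $F$ and $uF$, for $F$ a facet and $u\ne1$. Then no cone of the normal fan contains both a non-zero cone $\sigma$ and a translate $u\sigma$ with $u\ne1$. This property passes to invariant refinements.

A star subdivision of the fan at a rational vector is realized by cutting off a thin compact cap along the corresponding face. By the property above, we can do this simultaneously along an orbit of faces, rescaling the thickness by $c$. There are finitely many orbits of cones. So the usual resolution algorithm by star subdivisions \cite[Section 2.6]{Fu} stops after finitely many such steps.

We obtain an invariant Delzant domain $\Delta$ with compact facets. It has vertices, so its normals generate $\Lambda$. Embed $U$ in $\mathcal G$ with $\tau=1$. It acts freely on $X_\Delta$ because it does so on $\Delta$. Thus $(\Delta,U)$ is a toric datum. By Theorem \ref{thm:toric}(2), $M(\Delta,U)$ is a compact strict lcK manifold, and its fundamental group is $U\cong\Z^b$.
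\end{proof}

These manifolds have lcK rank $b$. The monodromy fixes a subtorus of dimension $n-b-1$, which acts on $M(\Delta,U)$ in a holomorphic and twisted Hamiltonian way.

The fundamental group is a bimeromorphic invariant. Manifolds with potential have odd first Betti number, Kato manifolds have fundamental group $\Z$, and Oeljeklaus--Toma manifolds have non-abelian fundamental group \cite{OVbook}. This justifies the claim made after Theorem \ref{thm:examples}.

\end{document}
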